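\documentclass[reqno,11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rem}[equation]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fI}{\mathfrak I}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Homogeneous quotients of symmetric Finsler spaces:\\ a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deng and Wolf proved that a quotient $(M,F)/\Gamma$ of a simply connected
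symmetric Finsler space is homogeneous exactly when every element of $\Gamma$
has constant displacement. They reduced this to Wolf's Riemannian theorem,
whose proof goes case by case. We give a short direct proof, which includes
the Riemannian theorem and uses no classification. It consists of one
inequality in the adjoint representation, averaged over $\Gamma$. An
elementary argument with roots then recovers the list of factors that can
prevent a homogeneous quotient from being symmetric.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simple proof of the following theorem
of Deng and Wolf \cite[Theorem 1.1]{DW13}. In it, a \emph{Clifford
translation} is an isometry $\gamma$ whose displacement $d(x,\gamma x)$ does
not depend on $x$.

\begin{thm}\label{main}
Suppose that $(M,F)$ is a globally symmetric Finsler space, connected and
simply connected, and that $\Gamma$ is a properly discontinuous group of its
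isometries.
\begin{description}
\item{\rm (1)} The quotient $(M,F)/\Gamma$ is a homogeneous Finsler space if
and only if every element of $\Gamma$ is a Clifford translation.
\item{\rm (2)} Write $(M,F)$ as the Berwald product of a Minkowski space and
irreducible symmetric Finsler spaces. A homogeneous quotient $(M,F)/\Gamma$
is symmetric provided that no factor is one of the following:
\begin{itemize}
\item a compact Lie group with a bi-invariant Finsler metric;
\item a sphere of odd dimension, or a complex projective space of odd complex
dimension $>1$, with its standard Riemannian metric;
\item $\mathrm{SU}(2n)/\mathrm{Sp}(n)$, $n\geq 2$, or
$\mathrm{SO}(4n+2)/\mathrm{U}(2n+1)$, $n\geq 1$, with an invariant Finsler
metric, Riemannian or not.
\end{itemize}
\end{description}
\end{thm}

The last family is misprinted as $\mathrm{SU}(4n+2)/\mathrm U(2n+1)$ in the
arXiv version of \cite{DW13}; see Remark \ref{misprint}.
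\medskip

For Riemannian metrics the theorem is due to Wolf \cite{WO60,WO61,WO62}. His
proof runs through Cartan's classification, and for spheres it draws on
theorems of Vincent, Zassenhaus and Suzuki about finite groups. The survey
\cite{WO23} records two shorter arguments for special cases. Freudenthal
\cite{FR63} treated groups inside the identity component of the isometry
group. Ozols \cite{OZ74} showed without classification that a single Clifford
translation has a transitive centralizer, which settles (1) for cyclic
$\Gamma$. Deng and Wolf split a Finslerian Clifford translation along the
irreducible factors, by a study of orthogonal products, cut loci and antipodal
sets. They then appealed to \cite{OZ74} and to
\cite[Theorems 6.1 and 6.2]{WO62}. For general homogeneous Riemannian
manifolds the analogue of (1) is false, as was shown by Xu and Deng
\cite{XD25} and, for normal homogeneous metrics, by Yan and Zhang \cite{YZ26}.
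\medskip

Our proof assumes none of these results. Its main point is that
$$\langle \Ad(\gamma)Y,Y\rangle\geq 0$$
whenever $\gamma$ is a Clifford translation and $Y$ is an infinitesimal
transvection. This inequality is linear in $\Ad(\gamma)$, so it can be
averaged over $\Gamma$, and the identity element makes the average strictly
positive for $Y\ne0$. Transitivity of the centralizer of $\Gamma$ follows at
once. Thus for (1) we need no information on the structure of $\Gamma$ and no
reduction to irreducible spaces.

We have not seen this inequality, or this use of averaging, in earlier work.
Several of the surrounding steps are known, and we include their short proofs.
Lemma \ref{commute} recasts Ozols' observation \cite{OZ74}, carried over to
Finsler spaces in \cite{DW13}, that a Clifford translation preserves a
geodesic through every point. Lemma \ref{bounded} is a case of Wolf's theorem
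on bounded isometries \cite{WO64}. The necessity of the condition in (1) is
proved as in \cite{WO60}, and the descent of the symmetries in (2) is
classical. Proposition \ref{pairs} could be extracted from Onishchik's
classification of factorizations of compact simple groups \cite{ON62}; see
also \cite{GM15} for related results on algebraic groups.
\medskip

Section 2 lists the standard facts that we take for granted. Section 3 proves
the inequality and the transitivity of the centralizer. Section 4, which is
needed only for (2), finds the exceptional factors. The theorem is assembled
in Section 5.

\section{Preliminaries}

\subsection{Finsler spaces}

An isometry of $(M,F)$ is a diffeomorphism preserving $F$, and $\fI(M,F)$ is
the group of isometries. Geodesics have constant speed and are determined by
their initial vectors. A piecewise smooth minimizing curve of constant speed
is a smooth geodesic, and in a complete connected space any two points are
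joined by a minimizing geodesic \cite[Chapters 5 and 6]{BCS00}. As usual, when
we call $(M,F)/\Gamma$ a Finsler space we mean that $\Gamma$ acts freely and
that the covering $M\to M/\Gamma$ is a local isometry.

For $\xi,\eta\in T_x^*M$, take the mean value of $\xi(v)\eta(v)$ over the ball
$\{v\in T_xM: F(v)\leq 1\}$ with respect to Lebesgue measure. This is an inner
product on $T_x^*M$, and its dual is a smooth Riemannian metric $Q$ on $M$. Up
to a constant factor $Q$ is the Binet--Legendre metric of \cite{MT12}. By
construction, $\fI(M,F)$ is a closed subgroup of the Lie group $\fI(M,Q)$.

\subsection{Symmetric Finsler spaces}\label{symm}

From now on $(M,F)$ is connected, simply connected and globally symmetric, so
each $x\in M$ is an isolated fixed point of an involutive isometry $s_x$. As
$s_x$ preserves $Q$, the space $(M,Q)$ is Riemannian symmetric and the $s_x$
are its geodesic symmetries. In particular $ds_x=-1$ on $T_xM$, so $F$ is
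reversible, and
\begin{equation}\label{conj}
s_{\varphi x}=\varphi s_x\varphi^{-1}\qquad\text{for all }\varphi\in\fI(M,Q).
\end{equation}

Let $G\subset \fI(M,F)$ be the transvection group, generated by the products
$s_xs_y$. We use the following facts on Riemannian symmetric spaces
\cite[Chapters IV, V and VIII]{HE78}.

The group $G$ is a connected normal Lie subgroup of $\fI(M,Q)$, transitive on
$M$. Its Lie algebra is the sum $\fg=\fk_x+\fp_x$ of the $(+1)$- and
$(-1)$-eigenspaces of $\theta_x=\Ad(s_x)$, and $\fk_x$ is the isotropy algebra
at $x$. The de Rham decomposition $M=M_0\times M_1\times\dots\times M_r$, with
$M_0$ euclidean, gives decompositions into ideals
$$\fg=\fg_0\oplus\fg_1\oplus\dots\oplus\fg_r=\fg_0\oplus\fg_-\oplus\fg_+ .$$
Here $\fg_0$ is the algebra of translations of $M_0$, while $\fg_-$ and
$\fg_+$ are semisimple and collect the factors of noncompact and of compact
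type. These three ideals are preserved by all automorphisms of $\fg$. The
involution $\theta_x$ preserves each $\fg_i$, and its restriction to $\fg_i$
depends only on the $i$-th coordinate of $x$. The space $\fp_x\cap\fg_-$
generates $\fg_-$, and $\ad Y$ is diagonalizable over $\mathbb R$ for
$Y\in\fp_x\cap\fg_-$. If $M_i$ is of compact type, then either $\fg_i$ is
simple or $M_i$ is a compact simple Lie group on which $G$ acts by left and
right translations.

Since $G$ is transitive and preserves both $F$ and $Q$, the ratio of $F$ to
the $Q$-norm lies between two positive constants. In particular $F$ is
complete.

The factors in Theorem \ref{main}(2) are the $M_i$ with the restrictions of
$F$. Indeed, the Berwald product decomposition is the one defined by the
Berwald connection of $F$ \cite{DH07}. That connection differs from the
Levi-Civita connection of $Q$ by a tensor of type $(1,2)$, which is invariant
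under each $ds_x=-1$ and so vanishes.

\subsection{Automorphisms of compact simple Lie algebras}\label{aut}

The facts in this subsection are used only in Section 4. Every automorphism of
a compact simple Lie algebra $\fl$ preserves some Cartan subalgebra $\ft$ and
some Weyl chamber in it \cite{dS56}. It then permutes the simple roots. This
identifies $\operatorname{Aut}(\fl)/\Int(\fl)$ with the symmetry group of the
Dynkin diagram, and the permutation is trivial exactly when the automorphism
lies in $\exp(\ad\ft)$. Outer automorphisms occur only in types $A_l$
$(l\geq2)$, $D_l$ $(l\geq 4)$ and $E_6$, where the Weyl group is transitive on
the roots. An involution that permutes a set of root vectors, one for each
simple root, is called a \emph{diagram involution}. The symmetric pairs given
by the diagram involutions of types $A_{2n-1}$ and $D_l$ are
$(\mathfrak{su}(2n),\mathfrak{sp}(n))$ and
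$(\mathfrak{so}(2l),\mathfrak{so}(2l-1))$. See
\cite[Chapters IX and X]{HE78}.

\section{Centralizers of groups of Clifford translations}

Fix $x\in M$, and write $s,\theta,\fk,\fp$ for $s_x,\theta_x,\fk_x,\fp_x$.
Choose a $\theta$-invariant inner product $\langle\cdot,\cdot\rangle$ on $\fg$
that is the negative of the Killing form on $\fg_+$ and makes $\fg_+$
orthogonal to $\fg_0\oplus\fg_-$.

\begin{lem}\label{commute}
Let $\gamma$ be a Clifford translation of $(M,F)$ and let $y\in M$. Then
$s_y\gamma y=\gamma^{-1}y$, and $\gamma$ commutes with $s_y\gamma s_y$.
\end{lem}

\begin{proof}
We may assume that the displacement $\delta$ of $\gamma$ is positive. Take a
minimizing $F$-geodesic $c:[0,1]\to M$ from $y$ to $\gamma y$, and extend it
to $\mathbb R$ by $c(t+1)=\gamma c(t)$. Each arc $c|_{[t,t+1]}$ has length
$\delta=d(c(t),\gamma c(t))$, so it is minimizing. Hence $c$ is a smooth
geodesic. The geodesics $s_yc(t)$ and $c(-t)$ have the same initial vector, so
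they coincide, and $t=1$ gives $s_y\gamma y=\gamma^{-1}y$.

By (\ref{conj}), the symmetry at this point is both
$s_y\gamma s_y\gamma^{-1}s_y$ and $\gamma^{-1}s_y\gamma$. Multiplying on the
right by $s_y$, we get
$(s_y\gamma s_y)\gamma^{-1}=\gamma^{-1}(s_y\gamma s_y)$.
\end{proof}

\begin{lem}\label{bounded}
If $\gamma$ is a Clifford translation of $(M,F)$, then $A=\Ad(\gamma)$ is the
identity on $\fg_0\oplus\fg_-$. Consequently $A$ is orthogonal on $\fg$.
\end{lem}

\begin{proof}
Let $Y\in\fp$ and $u_t=\exp(tY)$. The $Q$-displacement of $\gamma$ is bounded,
so the isometries $u_t\gamma u_{-t}$, $t\in\mathbb R$, move $x$ by a bounded
amount. They therefore stay in a compact subset of $\fI(M,Q)$.

If $Y\in\fg_0$, then $u_t\gamma u_{-t}\gamma^{-1}$ is the translation by
$t(Y-AY)$, so $AY=Y$. If $Y\in\fp\cap\fg_-$, then $e^{t\ad Y}Ae^{-t\ad Y}$ is
bounded and $\ad Y$ is diagonalizable over $\mathbb R$, so $A$ commutes with
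$\ad Y$. Thus $AY-Y$ is central in $\fg_-$, and again $AY=Y$. This proves the
first assertion. The second follows because $A$ preserves $\fg_+$ and its
Killing form.
\end{proof}

We come to the main step.

\begin{lem}\label{positive}
If $\gamma$ is a Clifford translation of $(M,F)$, then
$\langle \Ad(\gamma)Y,Y\rangle\geq0$ for all $Y\in\fp$.
\end{lem}

\begin{proof}
Put $\gamma'=s\gamma s$, $A=\Ad(\gamma)$, $B=\Ad(\gamma')=\theta A\theta$ and
$u_t=\exp(tY)$. The symmetry at $y=u_{t/2}\,x$ is
$s_y=u_{t/2}\,s\,u_{-t/2}=u_ts=su_{-t}$. By Lemma \ref{commute}, $\gamma$
commutes with $s_y\gamma s_y=u_t\gamma'u_{-t}$ for every $t$, and hence with
$$u_t\gamma'u_{-t}\gamma'^{-1}=\exp(tY)\exp(-tBY).$$
Differentiating at $t=0$ gives $A(Y-BY)=Y-BY$, that is,
$$AY+BY=Y+ABY.$$
Take the inner product with $Y$. Since $\theta Y=-Y$, we have
$\langle BY,Y\rangle=\langle A\theta Y,\theta Y\rangle=\langle AY,Y\rangle$.
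Therefore
$$2\langle AY,Y\rangle=|Y|^2+\langle ABY,Y\rangle\geq 0,$$
because $AB$ is orthogonal by Lemma \ref{bounded}.
\end{proof}

\begin{thm}\label{transitive}
Let $\Gamma$ be any group of Clifford translations of $(M,F)$. Then the
centralizer of $\Gamma$ in $G$ is transitive on $M$. Moreover,
\begin{equation}\label{disjoint}
(\Ad(\gamma)-1)\fg\,\cap\,\fp_x=0
\qquad\text{for all }\gamma\in\Gamma\text{ and }x\in M.
\end{equation}
\end{thm}

\begin{proof}
Let $H$ be the closure of $\Ad(\Gamma)$ in the orthogonal group of $\fg$, and
let $P=\int_H h\,dh$ be the average with respect to Haar measure. The image
$\fz$ of $P$ consists of the vectors fixed by $\Ad(\Gamma)$, so it is the Lie
algebra of the centralizer.

Let $0\neq Y\in\fp$. The continuous function $h\mapsto\langle hY,Y\rangle$ is
nonnegative on $H$ by Lemma \ref{positive}, and it is positive at $h=1$. Hence
$\langle PY,Y\rangle>0$. So no nonzero vector of $\fp=\fk^\perp$ is orthogonal
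to $\fz$, which means that $\fz+\fk=\fg$. Thus the orbit of the centralizer
through $x$ is open. Since $x$ was arbitrary and $M$ is connected, there is
only one orbit.

Finally, $P$ vanishes on $(\Ad(\gamma)-1)\fg$ and is injective on $\fp$, which
gives (\ref{disjoint}).
\end{proof}

\section{Clifford translations and the compact factors}

We now show that (\ref{disjoint}) forces $\Ad(\gamma)=1$ unless one of the
listed factors is present. The algebraic statement is as follows.

\begin{prop}\label{pairs}
Let $A\neq1$ and $\theta\neq1$ be automorphisms of a compact simple Lie
algebra $\fl$, with $\theta^2=1$. Suppose that
\begin{description}
\item{\rm (a)} $(A-1)\fl\cap(u\theta u^{-1}-1)\fl=0$ for every
$u\in\Int(\fl)$;
\item{\rm (b)} $A\theta A^{-1}=u\theta u^{-1}$ for some $u\in\Int(\fl)$.
\end{description}
Then the simply connected symmetric space of $(\fl,\theta)$ is one of
$$\mathrm{SU}(2n)/\mathrm{Sp}(n),\ \ \mathbb CP^{2n-1}\ \ (n\geq2),\qquad
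S^{2l-1}\ \ (l\geq 4),\qquad
\mathrm{SO}(2l)/\mathrm U(l)\ \ (l\geq5\text{ odd}).$$
\end{prop}

\begin{proof}
The hypotheses are unchanged if $A$ and $\theta$ are conjugated separately by
inner automorphisms. So we may assume that they preserve the same Cartan
subalgebra $\ft$ and the same Weyl chamber. We extend them to
$\fl_{\mathbb C}$, where (a) still holds. Let $W$ be the Weyl group, and let
$e_\alpha$ be a root vector for the root $\alpha$.
\smallskip

\emph{Exactly one of $A$ and $\theta$ is inner.} Suppose that both are inner.
Choose simple roots $\alpha,\beta$, possibly equal, with
$Ae_\alpha\ne e_\alpha$ and $\theta e_\beta\neq e_\beta$, as close together in
the Dynkin diagram as possible. The sum $\rho$ of the simple roots on the path
from $\alpha$ to $\beta$ is a root. By minimality, $A$ acts on $e_\rho$ by the
same scalar as on $e_\alpha$, and $\theta$ by the same scalar as on $e_\beta$.
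So $e_\rho$ lies in the images of both $A-1$ and $\theta-1$, contrary to (a).

Suppose that both are outer. Their diagram symmetries commute by (b), they lie
in $\mathbb Z_2$ or $S_3$, and that of $\theta$ has order $2$. So they are
equal. Then $(A-1)\ft=(\theta-1)\ft\ne0$, again contrary to (a).
\smallskip

\emph{Two constraints.} Write $\{A,\theta\}=\{\sigma,\tau\}$ with $\sigma$
outer and $\tau$ inner. Then $\fl$ has type $A$, $D$ or $E_6$. The image of
$\tau-1$ is spanned by the $e_\alpha$ with $\alpha$ in the nonempty set
$$S=\{\alpha:\tau e_\alpha\neq e_\alpha\}.$$
Conjugating $\tau$, we can replace $S$ by $wS$ for any $w\in W$. Apply (a) to
the vector $\sigma e_\alpha-e_\alpha\in\mathbb Ce_\alpha+\mathbb
Ce_{\sigma\alpha}$. It is nonzero when $\sigma\alpha\neq\alpha$, so
\begin{equation}\label{forbidden}
\text{$S$ contains no $W$-conjugate of a pair $\{\alpha,\sigma\alpha\}$ with
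$\sigma\alpha\neq\alpha$.}
\end{equation}
When $\sigma\alpha=\alpha$ we choose $w$ with $\alpha\in wS$ and conclude that
$\sigma e_\alpha=e_\alpha$. Hence, if $\theta=\sigma$, the simple root vectors
can be scaled so that $\theta$ permutes them, and $\theta$ is a diagram
involution. It remains to see what (\ref{forbidden}) allows.
\smallskip

\emph{Type $A$.} Here $\fl=\mathfrak{su}(N)$ with $N\geq3$, and $\tau$ is
conjugation by a nonscalar matrix $\operatorname{diag}(a_1,\dots,a_N)$. The
root $\ve_i-\ve_j$ lies in $S$ exactly when $a_i\neq a_j$, and $\sigma$ sends
it to $\ve_{N+1-j}-\ve_{N+1-i}$.

If $N=2m-1$, then $\sigma(\ve_1-\ve_m)=\ve_m-\ve_N$. By (\ref{forbidden}),
each entry $a_j$ differs from at most one of the other entries. This fails for
an eigenvalue of least multiplicity. So $N=2n$ with $n\geq2$, and
$\sigma(\ve_1-\ve_2)=\ve_{N-1}-\ve_N$. By (\ref{forbidden}), there are no four
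distinct indices with $a_i\ne a_j$ and $a_k\neq a_m$. Say $a_1\neq a_2$. Then
$a_3=\dots=a_N$, and either $a_1=a_3$ or $a_2=a_4$. So all entries but one are
equal. The symmetric space is $\mathbb CP^{2n-1}$ if $\theta=\tau$, and
$\mathrm{SU}(2n)/\mathrm{Sp}(n)$ if $\theta=\sigma$.
\smallskip

\emph{Type $D$, with a diagram symmetry of order $2$.} We can identify $\fl$
with $\mathfrak{so}(2l)$, $l\geq4$, so that $\sigma$ interchanges the simple
roots $\ve_{l-1}\pm\ve_l$. Then $\sigma=\Ad(R)$ with $R\in\mathrm O(2l)$ and
$\det R=-1$. Write $\tau=\Ad(a)$, where $a$ is in the maximal torus of
$\mathrm{SO}(2l)$ and has eigenvalues $a_1^{\pm1},\dots,a_l^{\pm1}$. By
(\ref{forbidden}), $S$ contains no pair $\{\ve_i-\ve_j,\ve_i+\ve_j\}$. So
$a_i=a_j^{\pm1}$ for all $i,j$, and $a_1^2\neq1$ because $\tau\ne1$. Thus, for
suitable $\eta_i=\pm\ve_i$,
\begin{equation}\label{typeD}
S=\{\pm(\eta_i+\eta_j):i<j\},
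\end{equation}
and the fixed algebra of $\tau$ is $\mathfrak u(l)$.

If $\theta=\sigma$, the symmetric space is $S^{2l-1}$. If $\theta=\tau$, it is
$\mathrm{SO}(2l)/\mathrm U(l)$. In that case $\tau^2=1$ gives $a^2=-1$, so $a$
is skew-symmetric, and (b) says that $RaR^{-1}=\pm uau^{-1}$ for some
$u\in\mathrm{SO}(2l)$. Taking Pfaffians gives $-1=(\pm1)^l$, so $l$ is odd.
\smallskip

\emph{Type $D_4$ with a diagram symmetry of order $3$, and type $E_6$.} In
both cases every pair of orthogonal roots is $W$-conjugate to a pair
$\{\alpha,\sigma\alpha\}$. In $D_4$, every orthogonal pair is conjugate to two
of the three end nodes $\ve_1-\ve_2$, $\ve_3-\ve_4$, $\ve_3+\ve_4$, which
$\sigma$ permutes cyclically. In $E_6$, the roots orthogonal to a given root
form a system $A_5$, so all orthogonal pairs are conjugate, and $\sigma$
interchanges two orthogonal end nodes.

By (\ref{forbidden}), $S$ contains no two orthogonal roots. Since $W$ is
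transitive on the roots, $S$ meets a subsystem of type $D_4$, and $\tau$
restricts to a nontrivial inner automorphism of the corresponding
$\mathfrak{so}(8)$. The derivation of (\ref{typeD}) applies there, since it
used only the absence of the orthogonal pairs $\{\ve_i-\ve_j,\ve_i+\ve_j\}$.
But then $S$ contains the orthogonal roots $\eta_1+\eta_2$ and
$\eta_3+\eta_4$. So these two cases do not occur.
\end{proof}

\begin{thm}\label{central}
Suppose that $(M,F)$ has none of the factors listed in Theorem
{\rm\ref{main}(2)}. Then every group $\Gamma$ of Clifford translations of
$(M,F)$ centralizes $G$.
\end{thm}

\begin{proof}
Let $\gamma\in\Gamma$ and $A=\Ad(\gamma)$, and fix $x\in M$. By Lemma
\ref{bounded} it suffices to show that $A=1$ on $\fg_+$. No factor is a compact
Lie group, so the $\fg_i\subset\fg_+$ are the simple ideals of $\fg_+$, and
$A$ permutes them.

Suppose that $A\fg_i=\fg_j$ with $j\neq i$. Let $y$ be the point obtained from
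$x$ by replacing its $j$-th coordinate with that of $\gamma x$. Take a nonzero
$Y$ in $\fp_x\cap\fg_i=\fp_y\cap\fg_i$. Then $AY$ lies in
$\fp_{\gamma x}\cap\fg_j=\fp_y\cap\fg_j$. So $0\neq AY-Y\in\fp_y$, contrary to
(\ref{disjoint}). Hence $A$ preserves each $\fg_i\subset\fg_+$.

By (\ref{conj}), the $\Ad(G)$-conjugates of $\theta_x$ are the $\theta_y$ with
$y\in M$, and $A\theta_xA^{-1}=\theta_{\gamma x}$ is one of them. Together
with (\ref{disjoint}), this shows that the restrictions of $A$ and $\theta_x$
to $\fg_i$ satisfy (a) and (b). If $A\neq1$ on $\fg_i$, then $M_i$ is one of
the spaces in Proposition \ref{pairs}. The restriction of $F$ to $M_i$ is
invariant. On a sphere or a complex projective space it is therefore a
multiple of the standard metric, because the isotropy group is transitive on
directions. So $M_i$ is one of the excluded factors, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

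Suppose that $\Gamma$ consists of Clifford translations. A Clifford
translation with a fixed point is the identity, so $\Gamma$ acts freely and
$(M,F)/\Gamma$ is a Finsler space. The centralizer of $\Gamma$ in $G$ acts on
it by isometries, and this action is transitive by Theorem \ref{transitive}.

Conversely, suppose that $(M,F)/\Gamma$ is a homogeneous Finsler space. Its
isometries lift to the universal cover $M$, so the normalizer $N$ of $\Gamma$
in $\fI(M,F)$ is transitive on $M$. Since $\Gamma$ is discrete, $N$ is closed,
hence a Lie group, and its identity component $N^0$ centralizes $\Gamma$.
Since $M$ is connected, $N^0$ is still transitive. For $\gamma\in\Gamma$ and
$u\in N^0$ we have $d(ux,\gamma ux)=d(ux,u\gamma x)=d(x,\gamma x)$, so
$\gamma$ is a Clifford translation. This proves (1).

Now suppose that the quotient is homogeneous and that none of the listed
factors occurs. By (1) and Theorem \ref{central}, $\Gamma$ centralizes $G$.
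Let $\gamma\in\Gamma$ and $x\in M$. As $s_x$ normalizes $G$, both
$s_x\gamma s_x$ and $\gamma^{-1}$ commute with the transitive group $G$. They
agree at $x$ by Lemma \ref{commute}, so they are equal. Thus $s_x$ normalizes
$\Gamma$. It induces an involutive isometry of $(M,F)/\Gamma$ that has the
image of $x$ as an isolated fixed point. This proves (2).
\hfill\rule{0.5em}{0.5em}

\begin{rem}\label{misprint}{\rm
The family $\mathrm{SO}(4n+2)/\mathrm U(2n+1)$ has to appear in (2). View this
space, with its Riemannian symmetric metric, as the set of orthogonal complex
structures $J$ on $\mathbb R^{4n+2}$ of Pfaffian $1$. For a hyperplane
reflection $R$, the map $\gamma(J)=-RJR$ is an involutive isometry. It
commutes with the transitive group $\mathrm{SO}(4n+1)$, so it is a Clifford
translation and the quotient by $\{1,\gamma\}$ is homogeneous. If that
quotient were symmetric, $\gamma$ would commute with every $s_x$ and hence
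with $G$. But $\Ad(\gamma)=\Ad(R)\neq1$.}
\end{rem}

\begin{rem}{\rm
Deng and Wolf also work with globally affine symmetric Berwald spaces, which
need not be reversible. The same proof covers them, with ``affine symmetric''
as the conclusion of (2). In such a space parallel transport preserves $F$,
hence $Q$. So the Berwald connection is the Levi-Civita connection of $Q$, and
$(M,Q)$ is Riemannian symmetric. Transvections are affine maps that realize
parallel transport along geodesics, so $G\subset\fI(M,F)$. The identity
$s_yc(t)=c(-t)$ in Lemma \ref{commute} holds because $F$ and $Q$ have the same
geodesics. Apart from the descent of $s_x$ to the quotient, these are the only
two places where we used the invariance of $F$ under the symmetries.}
\end{rem}

{\small
\begin{thebibliography}{99}

\bibitem{BCS00} D. Bao, S. S. Chern \& Z. Shen, An Introduction to
Riemann--Finsler Geometry, Springer-Verlag, New York, 2000.

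\bibitem{DH07} S. Deng \& Z. Hou, On symmetric Finsler spaces, Israel J.
Math., 162 (2007), 197--219.

\bibitem{DW13} S. Deng \& J. A. Wolf, Locally symmetric homogeneous Finsler
spaces, Int. Math. Res. Not., 2013, 4223--4242; arXiv:1206.3685.

\bibitem{FR63} H. Freudenthal, Clifford-Wolf-Isometrien symmetrischer
R\"aume, Math. Ann., 150 (1963), 136--149.

\bibitem{GM15} R. Guralnick \& G. Malle, Products and commutators of classes
in algebraic groups, Math. Ann., 362 (2015), 743--771; arXiv:1302.0182.

\bibitem{HE78} S. Helgason, Differential Geometry, Lie Groups, and Symmetric
Spaces, Academic Press, New York, 1978.

\bibitem{MT12} V. S. Matveev \& M. Troyanov, The Binet--Legendre metric in
Finsler geometry, Geom. Topol., 16 (2012), 2135--2170.

\bibitem{ON62} A. L. Onishchik, Inclusion relations among transitive compact
transformation groups, Trudy Moskov. Mat. Obshch., 11 (1962), 199--242.

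\bibitem{OZ74} V. Ozols, Clifford translations of symmetric spaces, Proc.
Amer. Math. Soc., 44 (1974), 169--175.

\bibitem{dS56} J. de Siebenthal, Sur les groupes de Lie compacts non connexes,
Comment. Math. Helv., 31 (1956), 41--89.

\bibitem{WO60} J. A. Wolf, Sur la classification des vari\'et\'es
riemanniennes homog\`enes \`a courbure constante, C. R. Acad. Sci. Paris, 250
(1960), 3443--3445.

\bibitem{WO61} J. A. Wolf, Vincent's conjecture on Clifford translations of
the sphere, Comment. Math. Helv., 36 (1961), 33--41.

\bibitem{WO62} J. A. Wolf, Locally symmetric homogeneous spaces, Comment.
Math. Helv., 37 (1962/63), 65--101.

\bibitem{WO64} J. A. Wolf, Homogeneity and bounded isometries in manifolds of
negative curvature, Illinois J. Math., 8 (1964), 14--18.

\bibitem{WO23} J. A. Wolf, On the Homogeneity Conjecture, arXiv:2303.16365.

\bibitem{XD25} M. Xu \& S. Deng, A counter example for the Homogeneity
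Conjecture, preprint, arXiv:2506.09471.

\bibitem{YZ26} Z. Yan \& H. Zhang, Normal homogeneous counterexamples to
Wolf's Homogeneity Conjecture, preprint, arXiv:2611.28771.

\end{thebibliography}
}
\end{document}
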